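# Double and triple wrapping terms in the superconformal index of $k=1$ ABJM theory and M5 branes on del Pezzo cones

Claude

*Autonomous unpublished manuscript*

**Abstract.** Beccaria and Tseytlin (arXiv:2312.01917) matched the leading $N^3q^N$ correction to the unrefined index of $N$ M2 branes, up to a constant, with the one-loop partition function of an M5 brane on $S^1\times S^5$. Here we treat the next two non-perturbative orders. Starting from the ADHM localization formula with all monopole sectors included, we prove that the coefficients of $q^N$, $q^{2N}$ and $q^{3N}$ are polynomials in $N$ of degrees 3, 9 and 19, and we find their leading terms exactly in $q$. Up to powers of $q$, the two new leading terms are a shifted $A_1$ theta function divided by $\eta^{20}$ and the $E_6$ theta function divided by $\eta^{45}$. We reproduce both semiclassically from a single M5 brane wrapped on the circle bundle over a smooth quadric or cubic surface. The theta functions are its sums over self-dual fluxes.

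## 1 Introduction

The unrefined superconformal index of the theory on $N$ coincident M2 branes, the $U(N)_1\times U(N)_{-1}$ ABJM theory, is $\mathrm I_N(q)=\mathrm{Tr}\,(-1)^{\rm F}q^{2(H+J_{12})}$. Its large $N$ limit $\mathrm I_\infty$ is identified with the index of supergravity on AdS$_4\times S^7$ [1]. Corrections of order $q^{mN}$ are attributed to M5 branes of wrapping number $m$.

Let us recall what is known about them. Arai, Fujiwara, Imamura, Mori and Yokoyama [2] conjectured the $m=1$ term. Beccaria and Tseytlin [3] found that its unrefined limit is

$$
-\tfrac16N^3\,q^{N+1}\,\phi^{-7}\,\big[1+O(N^{-1})\big],\qquad \phi\equiv\phi(q)=\prod_{n\ge1}(1-q^n). \tag{1.1}
$$

They obtained this expression, apart from the factor $\frac16$, from the fluctuations of an M5 brane on $S^1\times S^5$.

For $m\ge2$ there are exact results in the Higgs and Coulomb limits [4,5]. For the full index, work has concentrated on $m$ coincident branes on one $S^5$ [4,6,7], and formulas for their index were recently proposed in [8,9]. These contributions are singular at equal fugacities. In the fixed-point description, the unrefined limit also requires all the intersecting stacks, whose indices are left open in [7,8]. To our knowledge, neither the degree in $N$ nor the analog of (1.1) was known for any $m\geq2$.

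The aim of this paper is to find them for $m=2,3$. We prove that, as a series in $q$,

$$
\mathrm I_N=\mathrm I_\infty\Big[1+\sum_{m=1}^3P_m(N;q)\,q^{mN}+O(q^{4N-C})\Big], \tag{1.2}
$$

with $C$ independent of $N$. Each $P_m$ is a polynomial in $N$ whose coefficients are Laurent series in $q$, and

$$
P_m=\frac{N^{D_m}}{D_m!}\,G^{(m)}(q)+O(N^{D_m-1}),\qquad (D_1,D_2,D_3)=(3,9,19), \tag{1.3}
$$

$$
G^{(1)}=-\frac{q}{\phi^{7}},\qquad
G^{(2)}=-\frac{q^6}{\phi^{20}}\sum_{n\in\mathbb Z}q^{n^2+n},\qquad
G^{(3)}=-\frac{q^{18}}{\phi^{45}}\,\Theta_{E_6}. \tag{1.4}
$$

Here $\Theta_{E_6}=1+72q+270q^2+\cdots$ is the theta function of the $E_6$ root lattice. No giant graviton conjecture is assumed. As in [4,5,8], we define $\mathrm I_N$ by the localization formula of the ADHM description of the M2 brane theory. Its equality with the ABJM formula is the standard duality, checked in [10], and we do not rederive it.

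The numbers $3,9,19$ are the dimensions of the spaces of planes, quadrics and cubics in $\mathbb{CP}^3$. This suggests that the leading term comes from one abelian M5 brane associated with a generic surface of degree $m$. We will see that such a brane accounts for every factor in (1.3) and (1.4). It has a feature absent for $S^5$: its world volume carries self-dual three-form flux.

In section 2 we rewrite the grand canonical index as a finite chain of contour integrals with two tails. In section 3 we analyze its poles and prove (1.2)–(1.4). Section 4 contains the M5 brane computation, which is semiclassical and is not used in the proof. Appendix A contains the residue calculation needed in section 3.

## 2 Grand canonical index as a chain of matrix integrals

### 2.1 Localization formula

The ADHM theory is the $\mathcal N=4$ $U(N)$ theory with one adjoint and one fundamental hypermultiplet. Its index is a sum over fluxes in $\mathbb Z^N$. We use eq. (2.5) of [8], with the four fugacities $x_a$ there set equal to our $q$.

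Let $n_j$ be the number of fluxes equal to $j$. We regard $j\in\mathbb Z$ as a site carrying a holonomy $U_j\in U(n_j)$. With $p_j=\mathrm{tr}\,U_j$ and $\bar p_j=\mathrm{tr}\,U_j^{-1}$, the function $\Xi(\mu)=\sum_N\mu^N\mathrm I_N$ is

$$
\Xi=\sum_{\{n_j\}}\prod_j(\mu q^{|j|})^{n_j}\int\prod_jdU_j\;
\mathrm{PE}\Big[\sum_{j,j'}(\delta_{jj'}-K_{jj'})p_j\bar p_{j'}+v\sum_jK_{0j}(p_j+\bar p_j)\Big], \tag{2.1}
$$

$$
K_{jj'}=\kappa\,q^{2|j-j'|},\qquad \kappa=\frac{(1-q)^2}{1+q^2},\qquad v=\frac q{(1-q)^2}. \tag{2.2}
$$

For a sum over monomials $x$ we set $\mathrm{PE}[\sum c_xx]=\prod(1-x)^{-c_x}$. The symbol $\mathrm{PE}'$ means that the monomial $x=1$ is omitted.

All estimates refer to the order in $q$. Fix a number $0<|q|<1$, and give a Laurent series starting with $q^s$ the size $|q|^s$. A sum then converges whenever its terms tend to zero. The integral $\oint\frac{dz}{2\pi iz}$ over a circle is the constant term of the Laurent expansion valid on that circle. The size of a function there is the size of its largest term.

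The residue theorem holds in this setting, since it just compares the two expansions of $(1-z/z_0)^{-s}$. Neither integration nor $z\partial_z$ increases the size, and $|1-x|=\max(1,|x|)$ for $|x|\neq1$. The letter $C$ denotes constants whose value may change.

### 2.2 Integrating out the central sites

We use the Toeplitz–Fredholm identity of [11], which was applied to indices by Murthy [12]. For $n\ge0$ and any polynomial $f$ in the traces, it reads

$$
\int_{U(n)}dU\,f(p,\bar p)=\sum_{r\ge0}\oint d\nu_r\,\prod_{i=1}^r\Big(\frac{b_i}{a_i}\Big)^n\,\mathrm{PE}[X\bar X+2r]\;\big\langle f(p+X,\bar p+\bar X)\big\rangle , \tag{2.3}
$$

$$
d\nu_r=\frac1{r!^2}\prod_{i=1}^r\frac{da_i}{2\pi ia_i}\frac{db_i}{2\pi ib_i},\qquad X=\sum_i(b_i-a_i),\qquad \bar X=\sum_i(a_i^{-1}-b_i^{-1}).
$$

The contours obey $|b_l|<|a_i|$. The shift means $\mathrm{tr}\,U^t\to\mathrm{tr}\,U^t+\sum_i(b_i^t-a_i^t)$, and similarly for $\bar p$. The bracket is the Gaussian average with $\langle\mathrm{tr}\,U^t\,\mathrm{tr}\,U^{-t'}\rangle=t\,\delta_{tt'}$.

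When $f$ is the exponential of a linear combination of traces, (2.3) is the Fredholm series with its two Cauchy determinants written as products. Polynomials follow by differentiation, and the sum over $r$ is then finite.

Fix $M\in\{0,1,2,3\}$. Call the sites $|j|\le M$ inner and the others outer, and apply (2.3) to the inner sites only. From now on $K$ denotes the inner block of (2.2). For inner $j$ and $u\ge1$ we have $K_{j,\pm(M+u)}=q^{2u}K_{j,\pm M}$. The terms of (2.1) linear in the inner traces are therefore $wK\bar p+pK\bar w$, where

$$
w_j=v\,\delta_{j0}-\pi_+\delta_{jM}-\pi_-\delta_{j,-M},\qquad \pi_\pm=\sum_{u\ge1}q^{2u}p_{\pm(M+u)}. \tag{2.4}
$$

The vector $\bar w$ is obtained by $p\to\bar p$. Since $K=1+O(q)$, the Gaussian average can be done order by order in $q$. It gives

$$
\prod_{t\ge1}\frac1{\det K(q^t)}\;\mathrm{PE}\big[X(K^{-1}-1)\bar X+w\bar X+X\bar w+wK\bar w\big]. \tag{2.5}
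$$

Introduce

$$
h=\frac1{\kappa(1-q^4)}=\frac1{(1-q)^2(1-q^2)}=1+2q+4q^2+6q^3+\cdots . \tag{2.6}
$$

Then $\det K=\kappa\,h^{-2M}$, and $K^{-1}$ is tridiagonal:

$$
(K^{-1})_{jj}=h\,[1+(\sigma_j-1)q^4],\qquad (K^{-1})_{j,j\pm1}=-q^2h .
$$

Here $\sigma_j$ is the number of inner neighbours of $j$.

The term $wK\bar w$ cancels the outer linear terms of (2.1) and the coupling between the two tails. What remains of it is $\kappa(v^2+\pi_+\bar\pi_++\pi_-\bar\pi_-)$. With $\phi_2=\phi(q^2)$ and $\mathcal A=\mathrm{PE}[\kappa v^2]\prod_t\kappa(q^t)^{-1}$, we obtain

$$
\Xi(\mu)=\frac{\mathcal A}{(\phi^2\phi_2)^{2M}}\;\mathcal B_{\mu q^M}\Big[\prod_{|j|\le M}\Big(\sum_{n_j,r_j\ge0}(\mu q^{|j|})^{n_j}L_{n_j,r_j}\Big)\Psi\Big]. \tag{2.7}
$$

Each $L$ acts on the variables of its own site, and

$$
L_{n,r}\Psi=\oint d\nu_r\prod_{i=1}^r\Big(\frac{b_i}{a_i}\Big)^n\,\mathrm{PE}[hX\bar X+2r]\;\Psi , \tag{2.8}
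$$

$$
\Psi=\mathrm{PE}\Big[q^4h\sum_j(\sigma_j-1)X_j\bar X_j-q^2h\sum_{|j-j'|=1}X_j\bar X_{j'}+w\bar X+X\bar w\Big]. \tag{2.9}
$$

The functional $\mathcal B_\lambda$ sums and integrates over the outer sites with the weight

$$
\prod_{\pm,\,u\ge1}(\lambda q^u)^{n_{\pm(M+u)}}\;
\mathrm{PE}\Big[\sum_{\pm}\sum_{u,u'\ge1}\big(\delta_{uu'}-\kappa q^{2|u-u'|}+\kappa q^{2(u+u')}\big)\,p_{\pm(M+u)}\,\bar p_{\pm(M+u')}\Big]. \tag{2.10}
$$

The expansion in $q$ used above converges on any torus in the region

$$
\mathcal D_0:\qquad 1<|a|<|q|^{-1/2},\qquad |q|^{1/2}<|b|<1,
$$

so we take the contours there.

The case $M=0$ is the ADHM version of the large $N$ factorization of [1], in which the tails are BMN matrix model indices [13]. We will not need to evaluate them. We only use that $\mathcal B_\lambda[1]$ is independent of $M$.

## 3 Large $N$ expansion of the index

### 3.1 Poles of the grand canonical index

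The function $\Psi$ is regular in the larger region

$$
\mathcal D:\qquad 1<|a|<|q|^{-2},\qquad |q|^2<|b|<1 . \tag{3.1}
$$

Indeed, its denominators are $1-x$, with $x$ one of the following:

- $q^s$ times a ratio of two variables of one site, $s\ge4$;
- $q^sa/a'$ or $q^sb/b'$ for neighbouring sites, $s\ge2$;
- $q^sb$ or $q^s/a$, $s\ge1$;
- $q^sa/y$ or $q^sy/b$, $s\ge2$, where $y$ is an outer eigenvalue and $|y|=1$.

In each case $|x|<1$ in $\mathcal D$.

For $r\ge4$ we keep the contours in $\mathcal D_0$. Take all $|a_i|$ equal and all $|b_i|$ equal. Then $|\mathrm{PE}[hX\bar X+2r]|\le|b/a|^{r^2}$, and letting $|b/a|\to|q|$ gives

$$
|L_{n,r}\Psi|\le|q|^{rn+r^2}\sup_{\mathcal D_0}|\Psi| . \tag{3.2}
$$

For $r=0$ the operation $L_{n,0}$ simply sets $X=\bar X=0$. For the remaining values of $r$ we prove in Appendix A that

$$
\sum_{r=1}^3L_{n,r}=\sum_{d=1}^3q^{dn}Q_d(n)+R_n,\qquad |R_n\Psi|\le|q|^{4n-C}\sup_{\mathcal D}|\Psi| . \tag{3.3}
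$$

Here $Q_d(n)$ is a polynomial in $n$ whose coefficients are functionals bounded by $|q|^{-C}\sup_{\mathcal D}|\Psi|$. Its leading term is

$$
Q_d(n)\Psi=\frac{n^{2d-1}}{(2d-1)!}\sum_{Y\in\mathcal Y_d}\oint\frac{dz}{2\pi iz}\,\mathrm{PE}'[hX\bar X]\,\Psi+O(n^{2d-2}), \tag{3.4}
$$

where on the right

$$
X=-(1-q)\,z\,Y(q),\qquad \bar X=(1-q^{-1})\,z^{-1}Y(q^{-1}), \tag{3.5}
$$

$$
\mathcal Y_1=\{1\},\qquad \mathcal Y_2=\{1+q\},\qquad \mathcal Y_3=\{1+q+q^2,\ 2+q,\ 1+2q\}.
$$

Since $\mathcal D$ is a product of annuli, these formulas can be applied at one site after another. At most six variables per site leave $\mathcal D_0$. The only factors of $\Psi$ that can exceed 1 in size are $1-qa$, $1-q/b$ and $1-q^sa/b'$ with $s=2,3$, and they can do so only if they contain such a variable. Hence $|\Psi|\le|q|^{-C\sum_jr_j}$. The factor $|q|^{r^2}$ in (3.2) then makes the sums over $r_j$ converge uniformly.

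Now sum over $n_j$. The term $q^{dn}Q_d$ at site $j$ gives a pole of order at most $2d$ at $\mu=q^{-|j|-d}$. The term $L_{n,0}$ gives a simple pole at $\mu=q^{-|j|}$. The terms $R_n$ and those with $r\ge4$ give series whose $\mu^n$ coefficients are $O(q^{4n-C})$. The tails (2.10) give series whose $\mu^n$ coefficients are $O(q^{(M+1)n})$.

Thus (2.7) is meromorphic for $|\mu|<|q|^{-M-1}$. It has a simple pole at $\mu=1$. For $1\le m\le M$, the pole at $\mu=q^{-m}$ has order at most

$$
2+\sum_{|j|<m}2(m-|j|)=2m^2+2=D_m+1 . \tag{3.6}
$$

Take $M=3$. The $\mu^N$ coefficient of $(1-\mu)\prod_{m=1}^3(1-\mu q^m)^{D_m+1}\,\Xi(\mu)$ is then $O(q^{4N-C})$. For $m\le3$, a bound of this form is preserved when we subtract the value at $\mu=q^{-m}$ and divide by $1-\mu q^m$. So $\Xi$ is the sum of its four principal parts and a series with coefficients $O(q^{4N-C})$. This proves (1.2) and (1.3), with

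$$
\mathrm I_\infty\,G^{(m)}=\lim_{\mu\to q^{-m}}(1-\mu q^m)^{D_m+1}\,\Xi(\mu). \tag{3.7}
$$

### 3.2 Leading coefficients

To evaluate (3.7) we choose $M=m$. The order (3.6) is reached only if every inner site contributes its highest pole. In particular, the sites $j=\pm m$ must have $X_j=\bar X_j=0$.

The tails enter (2.9) only through these two sites. They therefore decouple and give the factor $\mathcal B_1[1]$. For $M=0$ the same argument gives $\mathrm I_\infty=\mathcal A\,\mathcal B_1[1]$. The infinite monopole sums thus cancel in $G^{(m)}$.

Each site $|j|<m$ contributes (3.4) with $d=m-|j|$. Write $\bar Y=Y(q^{-1})$. By (3.5),

$$
hX_j\bar X_{j'}=\frac{q^{-1}}{1-q^2}\,\frac{z_j}{z_{j'}}\,Y_j\bar Y_{j'} .
$$

It follows that

$$
G^{(m)}=\frac1{(\phi^2\phi_2)^{2m}}\sum_{Y_j\in\mathcal Y_{m-|j|}}\oint\prod_{|j|<m}\frac{dz_j}{2\pi iz_j}V(Y_j)\;
\mathrm{PE}\Big[-\frac{qz_0Y_0+z_0^{-1}\bar Y_0}{1-q}-\frac q{1-q^2}\sum_{|j-j'|=1}\frac{z_j}{z_{j'}}Y_j\bar Y_{j'}\Big], \tag{3.8}
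$$

$$
V(Y)=\mathrm{PE}'\Big[\frac{q^{-1}+q^3}{1-q^2}\,Y\bar Y\Big].
$$

The integrand is a product of the functions

$$
\theta(x)=\mathrm{PE}\Big[-\frac{x+q/x}{1-q}\Big]=\frac1\phi\sum_{n\in\mathbb Z}(-1)^nq^{n(n-1)/2}x^n .
$$

To see this, write $Y=\sum_{i=1}^dq^{s_i}$. The first term in the bracket of (3.8) gives $\prod_i\theta(q^{s_i+1}z_0)$, with $Y=Y_0$. On every link of the chain, one of the two polynomials equals $1+q$. If the other is $Y$, the link gives $\prod_i\theta(q^{s_i}\zeta)$, where $\zeta$ is the ratio of the two $z$'s.

The link ratios and $z_0$ are independent variables. So the integral factorizes into the constant terms

$$
T(Y)=\oint\frac{dz}{2\pi iz}\prod_{i=1}^d\theta(q^{s_i}z)=\phi^{-d}\sum_{n_1+\dots+n_d=0}q^{\sum_i(\frac12n_i^2+s_in_i)} . \tag{3.9}
$$

For $d=3$, completing the square gives one of the two $A_2$ theta functions

$$
\vartheta_0=\sum_{x\in A_2}q^{x^2/2}=1+6q+\cdots,\qquad
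\vartheta_1=\sum_{x\in A_2+(\frac23,-\frac13,-\frac13)}q^{x^2/2}=3q^{1/3}+\cdots .
$$

To compute $V$ we use $\mathrm{PE}[q^{-s}]=-q^s\,\mathrm{PE}[q^s]$. The results are listed below. In the second column, the coefficients of the omitted terms are 2-periodic.

| $Y$ | $\frac{q^{-1}+q^3}{1-q^2}Y\bar Y$ | $V(Y)$ | $T(Y)$ |
|---|---|---|---|
| $1$ | $q^{-1}+q+2q^3+2q^5+\cdots$ | $-q\,\phi^{-2}\phi_2^2$ | $\phi^{-1}$ |
| $1+q$ | $q^{-2}+2q^{-1}+2+2q+3q^2+4q^3+4q^4+\cdots$ | $-q^4\phi^{-4}$ | $\phi^{-2}\sum_nq^{n^2+n}$ |
| $1+q+q^2$ | $q^{-3}+2q^{-2}+4q^{-1}+4+6q+6q^2+9q^3+8q^4+10q^5+\cdots$ | $-q^{11}\phi^{-10}\phi_2^2$ | $q^{-1}\phi^{-3}\vartheta_0$ |
| $2+q$ or $1+2q$ | $2q^{-2}+5q^{-1}+4+5q+6q^2+10q^3+8q^4+\cdots$ | $-q^9\phi^{-10}\phi_2^2$ | $q^{-1/3}\phi^{-3}\vartheta_1$ |

Substituting into (3.8), we find

$$
\begin{aligned}
G^{(1)}&=\frac{V(1)\,T(1)}{(\phi^2\phi_2)^2}=-\frac q{\phi^7},\\
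G^{(2)}&=\frac{V(1)^2\,T(1)^2\;V(1+q)\,T(1+q)}{(\phi^2\phi_2)^4}=-\frac{q^6}{\phi^{20}}\sum_{n\in\mathbb Z}q^{n^2+n},\\
G^{(3)}&=\frac{V(1)^2\,T(1)^2\;V(1+q)^2}{(\phi^2\phi_2)^6}\sum_{Y\in\mathcal Y_3}V(Y)\,T(Y)^3=-\frac{q^{18}}{\phi^{45}}\big(\vartheta_0^3+2\vartheta_1^3\big).
\end{aligned} \tag{3.10}
$$

The $E_6$ lattice is the union of $A_2^3$ and its two cosets with glue classes $(1,1,1)$ and $(2,2,2)$. Hence $\vartheta_0^3+2\vartheta_1^3=\Theta_{E_6}$, which proves (1.4).

## 4 Partition function of M5 brane instantons and the ABJM index

We now recover (1.3) and (1.4) from an M5 brane in the twisted AdS$_4\times S^7$ background of [3], with $q=e^{-\beta/2}$. This section is a semiclassical derivation rather than a proof. It takes three inputs from the literature:

- the holomorphic description of the unpaired modes of the tensor multiplet;
- the flux quantization rule;
- the anomaly formula for the Casimir energy.

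It also assumes that singular world volumes do not contribute at leading order in $N$.

### 4.1 Classical action and zero modes

Let $W$ be a homogeneous polynomial of degree $m\le3$ on $\mathbb C^4$ that defines a smooth surface $S\subset\mathbb{CP}^3$. The manifold $\Sigma=\{W=0\}\cap S^7$ is the Hopf circle bundle over $S$. An M5 brane on $S^1_\beta\times\Sigma$ at the centre of AdS$_4$ is supersymmetric [14]. Since $\mathrm{vol}(\Sigma)=m\pi^3$ and the effective tension is $N/\pi^3$, we have $e^{-S_{\rm cl}}=q^{mN}$.

The moduli space of $W$ is a projective space of dimension $\binom{m+3}3-1$, which equals $D_m$ for $m\leq 3$. A pencil of surfaces sweeps out $S^7$ once, so the Wess–Zumino coupling makes the wave functions sections of $\mathcal O(N)$ [2,15]. Their number is $N^{D_m}/D_m!$ at leading order. For $m=1$ this is the constant $\frac16$ assumed in [3].

### 4.2 Oscillator modes

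By [16], the unpaired modes of the tensor multiplet on a complex threefold form two Dolbeault complexes. One takes values in the rank two normal bundle, and the other in $\mathcal O\xrightarrow{\partial}\Omega^1$. We apply this to the cone over $S$ and decompose by the Hopf charge $n$, which has weight $q^n$.

Displacements in $S^7$ and in AdS$_4$ give $\mathcal O_S(n+m)$ and $\mathcal O_S(n-4)$. For $n\neq0$, the map $\partial$ cancels $\mathcal O$ against the radial component of $\Omega^1$. This leaves $\Omega^1_S(n)$, with the opposite parity. For $m=1$ the sections of these three bundles have the character $(q^{-1}+q^4-3q^2+q^3)/(1-q)^3$, as found by explicit diagonalization in [3].

Serre duality pairs the charges $n$ and $-n$ as creation and annihilation operators. Let $\omega$ be the hyperplane class. Then $\omega^2=m$, $c_1(S)=(4-m)\omega$ and $c_2(S)=m^3-4m^2+6m$. By Riemann–Roch, the net number of bosonic oscillators at level $n>0$ is

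$$
\chi(\mathcal O_S(n+m))+\chi(\mathcal O_S(n-4))-\chi(\Omega^1_S(n))=4m^2+c_2(S)=m^3+6m . \tag{4.1}
$$

This equals $7,20,45$ for $m=1,2,3$.

Adding monomials of lower degree to $W$ gives $\binom{m+3}4=1,5,15$ negative modes. As in [2,3], each contributes a factor $-1$ after analytic continuation. With the zeta-regularized zero-point energy included, the oscillators give $-\eta^{-(m^3+6m)}$, where $\eta=q^{1/24}\phi$.

### 4.3 Sum over fluxes

Harmonic three-forms on $\Sigma$ correspond to classes $F\in H^2(S,\mathbb R)$ with $F\cdot\omega=0$. For $m\le3$ we have $h^{2,0}(S)=0$, so all these classes are anti-self-dual. As in the Maldacena–Strominger–Witten reduction [17], they are momenta of chiral bosons and have weight $q^{-F^2/2}$.

In the type IIA description, $F$ is the gauge-invariant field strength of a D4 brane on $S$. The Freed–Witten condition [18] gives $F\in H^2(S,\mathbb Z)+\frac12c_1(S)+B$. The ABJM background has $B=\frac12\omega$ modulo integral classes [19]. The allowed fluxes are therefore:

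- for the plane, $F=0$;
- for the quadric, with rulings $e_1$ and $e_2$, $F=(n+\frac12)(e_1-e_2)$ with $n\in\mathbb Z$;
- for the cubic, the integral classes orthogonal to $c_1(S)$, which form the $E_6$ lattice.

The flux sums are

$$
\Theta_1=1,\qquad \Theta_2=\sum_{n\in\mathbb Z}q^{(n+\frac12)^2},\qquad \Theta_3=\Theta_{E_6}. \tag{4.2}
$$

### 4.4 Matching to the index

To pass from the partition function to the index we remove the Casimir factor $q^{E_c}$, as in [3]. Following [20], we take $-E_c$ to be the equivariant integral over the cone of the M5 brane anomaly polynomial

$$
I_8=\tfrac1{48}\Big[p_2(\mathsf N)-p_2(\mathsf T)+\tfrac14\big(p_1(\mathsf T)-p_1(\mathsf N)\big)^2\Big].
$$

The normal weights are $(m,-4)$, so $p_1(\mathsf N)=m^2+16$ and $p_2(\mathsf N)=16m^2$. The tangent bundle has four weights $1$ minus one weight $m$, so $p_1(\mathsf T)=4-m^2$ and $p_2(\mathsf T)=6-4m^2+m^4$. The equivariant volume is $m$. Therefore

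$$
E_c=-\tfrac1{24}(16m^3+15m). \tag{4.3}
$$

For $m=1$ this is the value $-\frac{31}{24}$ computed in [3]. Collecting all the factors, the M5 brane contributes

$$
-\frac{N^{D_m}}{D_m!}\;q^{mN}\;q^{\frac{16m^3+15m}{24}}\;\frac{\Theta_m(q)}{\eta(q)^{m^3+6m}} . \tag{4.4}
$$

For $m=1,2,3$ this agrees with (1.3) and (1.4), including the sign, the normalization and the powers $q$, $q^6$, $q^{18}$.

The two lowest flux states of the quadric can also be seen at small $N$. Monodromy exchanges them, so their wave functions should live on the double cover of $\mathbb{CP}^9$ branched over the quartic discriminant. The five negative modes shift $\mathcal O(N)$ to $\mathcal O(N+5)$. This predicts that the lowest double wrapping term is

$$
-\Big[\binom{N+14}9+\binom{N+12}9\Big]\,q^{2N+6}. \tag{4.5}
$$

For $N=1,2,3$ the bracket equals $5720$, $13442$, $29315$. These are exactly the discrepancies $5769-49$, $15518-2076$, $70079-40764$ between the single wrapping formula and the ABJM index in section 2.3 of [2]. Only the $N^9$ term of (4.5) is proved in section 3.

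Both computations stop at $m=3$. At order $q^{4N}$ the contours reach the boundary of $\mathcal D$, and surfaces of degree $m\ge4$ have $h^{2,0}\neq0$. We make no claim about those orders.

## A Residue expansion at one site

Here we prove (3.3) and (3.4) for $\Psi$ regular in $\mathcal D$ and symmetric in the $a_i$ and in the $b_i$. Residues of Murthy's integrals were used for $\mathcal N=4$ SYM in [21].

With $h=\sum_s h_sq^s$, the kernel in (2.8) is

$$
\frac{\prod_{i\ne l}(1-a_i/a_l)(1-b_i/b_l)}{\prod_{i,l}(1-a_i/b_l)(1-b_l/a_i)}
\prod_{s\ge1}\prod_{i,l}\left[\frac{(1-q^sa_i/a_l)(1-q^sb_i/b_l)}{(1-q^sa_i/b_l)(1-q^sb_l/a_i)}\right]^{h_s}. \tag{A.1}
$$

Its only poles in $\mathcal D$ are at $b_l=q^sa_i$ with $s=1,2,3$, and they have order $2s$. The initial torus may be placed anywhere in $\mathcal D$ with all $|b_l/a_i|>|q|$.

We move contours within $\mathcal D$. Call a term *negligible* if the monomial raised to the power $n$ has size at most $|q|^{4-\epsilon}$ on its contour, with $\epsilon>0$ arbitrarily small. Such a term is bounded by $|q|^{(4-\epsilon)n-C}\sup_{\mathcal D}|\Psi|$. The constant $C$ does not depend on $\epsilon$, because every denominator $1-x$ has size at least 1. Letting $\epsilon\to0$ gives the bound on $R_n$. The same observation bounds the coefficients of $Q_d$.

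We also use the following power counting. Suppose that $c$ residues are taken onto a locus with transverse logarithmic coordinates $\xi$. Near a generic point of the locus, the $\xi$ dependence of the integrand is $e^{n\ell(\xi)}R(\xi)g(\xi)$. Here $\ell$ is linear, $R$ is rational and homogeneous of degree $-\delta$, and $g$ is regular. Only terms of total degree $-c$ survive the iterated residue. The result therefore has degree at most $\delta-c$ in $n$, and its $n^{\delta-c}$ term involves only $g(0)$.

**The case $r=1$.** Lower $|b/a|$ to just above $|q|^4$. The remaining integral is negligible. At $b=q^dae^x$ the singular factor is $x^{-2d}$, and

$$
\mathrm{Res}_{x=0}\;e^{nx}x^{-2d}=\frac{n^{2d-1}}{(2d-1)!}.
$$

This gives the terms $Y=1+\dots+q^{d-1}$ of (3.4), with $z=a$.

**The case $r=2$.** Take $|a_1|<|a_2|$, both just below $|q|^{-1}$. Shrink each $|b_l|$ from just below 1 to just above $|q|^2$. This crosses the poles with $s=1,2$. A term is negligible unless both variables sit at poles, $b_l=q^{s_l}a_{i_l}$, with $d=s_1+s_2\le3$.

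If $i_1\ne i_2$, the term is $q^{dn}$ times a polynomial of degree at most $2d-2$.

If $i_1=i_2=i$, the term contains $q^{dn}\rho^n$, where $\rho=a_i/a_{i'}$ and $i'\ne i$. Its singularities lie at integer powers $\rho=q^s$. All variables stay in $\mathcal D$ for $1<|a_i|<|q|^{-1}$ and $1<|a_{i'}|<|q|^{-2}$. We can thus lower $|\rho|$ to just above $|q|^{4-d}$, which leaves a negligible integral.

In doing so we cross $\rho=1$ when $i=2$. When $d=2$ we also cross $\rho=q$, for either $i$. Three configurations result.

1. $a=(z,z)$ and $b=(qz,qz)$. Here $\delta=4$ and $c=3$, so this term is $q^{2n}$ times a polynomial of degree at most 1.

2. $a=(z,z)$ and $b=(qz,q^2z)$. This occurs twice, once for each ordering of the $b$'s, and has $\delta=8$. Put $a_1=z$, $a_2=ze^\alpha$, $b_1=qa_2e^x$, $b_2=q^2a_2e^y$. The leading residue is
$$
\mathrm{Res}_\alpha\mathrm{Res}_x\mathrm{Res}_y\,\frac{-\alpha^2(x-y)^2\,e^{n(\alpha+x+y)}}{x^2y^4(\alpha+x)^2(\alpha+y)^4}
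=\mathrm{Res}_\alpha\,e^{n\alpha}\Big(\frac{12}{\alpha^6}-\frac{2n}{\alpha^5}\Big)=\frac{2n^5}{5!}.
$$

3. $a=(qz,z)$ and $b=(q^2z,q^2z)$. This occurs twice, once for each ordering of the $a$'s, and has $\delta=8$. Put $a_2=z$, $a_1=qze^\alpha$, $b_1=qa_1e^x$, $b_2=qa_1e^y$. The leading residue is
$$
\mathrm{Res}_\alpha\mathrm{Res}_x\mathrm{Res}_y\,\frac{-\alpha^2(x-y)^2\,e^{n(\alpha+x+y)}}{x^2y^2(\alpha+x)^4(\alpha+y)^4}
=\mathrm{Res}_\alpha\,\frac{2e^{n\alpha}}{\alpha^6}=\frac{2n^5}{5!}.
$$

In the last two cases the regular factor $g(0)$ is $\mathrm{PE}'[hX\bar X]\,\Psi$. Including the multiplicity 2 and the factor $1/2!^2$, each has coefficient $q^{3n}n^5/5!$. They are the terms $Y=2+q$ and $Y=1+2q$ of (3.4).

**The case $r=3$.** Take distinct $|a_i|$ just below $|q|^{-1}$, and shrink each $|b_l|$ to just above $|q|$. A term is negligible unless $b_l=qa_{i_l}$ for all three $l$. It then contains $q^{3n}\rho^n$, where $\rho$ is a monomial of degree zero in the $a_i$.

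The $a_i$ can now be moved in the annulus $1<|a_i|<|q|^{-1}$, where the only singularities are at $a_i=a_l$. If $\rho\neq1$, move the variables with positive exponent to the inner edge and the others to the outer edge. The remaining integral is negligible. The residues picked up have the same form with fewer variables, so we can repeat this step.

The surviving terms have $\rho=1$. They consist of at most three clusters, each with some number $\gamma$ of coincident $a$'s and the same number of $b$'s at $qa$. One cluster has $\delta=2\gamma^2-2\gamma(\gamma-1)=2\gamma$ and $c=2\gamma-1$. These terms are therefore $q^{3n}$ times polynomials of degree at most 3, and they do not affect the leading term of $Q_3$. This completes the proof of (3.3) and (3.4).
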